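\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\providecommand{\keywords}[1]{\textbf{\textit{Keywords:---}} #1}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tS}{\widetilde S}
\newcommand{\tV}{\widetilde V}
\newcommand{\tF}{\widetilde F}
\newcommand{\tE}{\widetilde E}
\newcommand{\bF}{\overline F}
\newcommand{\bS}{\overline S}
\DeclareMathOperator{\tr}{tr}

\title{Dissipation functions and the overdamped limit\\ of anharmonic Brownian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For the harmonic Brownian oscillator, the exact response of the mean square position is known to commute with the overdamped limit. We determine the exact order of the error in this commutation for anharmonic systems with any number of degrees of freedom, after a change of potential and temperature of any size. For convex potentials, the Wasserstein distance between the underdamped and overdamped laws of the position is at most $4A\eps^2$, at all times and for all values of the inverse friction $\eps$. At constant temperature, $A$ is a dual norm of the overdamped Dissipation Function. Neither the dimension nor the stiffness of the potential enters the bound. The order $\eps^2$ is attained by every nontrivial perturbation. It persists for potentials with Hessian bounded below, uniformly in time if the overdamped dynamics is exponentially stable. Earlier Wasserstein bounds and earlier uniform-in-time bounds were of order $\eps$.
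\end{abstract}

\noindent
\keywords{Response theory; Dissipation Function; overdamped limit; Kramers equation; Wasserstein distance.}

\section{Introduction}

Linear response theory \cite{Kubo} describes weak perturbations by means of correlation functions of the unperturbed system. The theory based on the \emph{Dissipation Function} \cite{ESW,JR} removes the restriction on the size of the perturbation. Colangeli, Rondoni and Vozza \cite{CRV} formulated it for Fokker--Planck equations; see also \cite{CRV2}. They applied it to a one-dimensional harmonic oscillator whose frequency and bath temperature change suddenly. Using the Gaussian transition densities, they found that the underdamped response of $q^2$ tends to the overdamped one when friction and time are both multiplied by $1/\eps$ and $\eps\to0$.

To use this commutation in a system that cannot be solved, one needs to know the error at finite $\eps$. The overdamped limit goes back to Kramers \cite{Kramers}, and several estimates of its rate are available. Bounds of order $\eps$ in the quadratic Wasserstein distance, on bounded time intervals, were proved in \cite{CT,Huang}, where singular mean-field forces are also allowed. Stationary states were treated in \cite{MR,LLX}. Xie and Zhang \cite{XZ} obtained weak error bounds that are uniform in time, of order $\eps$ at best, for ergodic systems with state-dependent friction. The order $\eps$ is the true size of the error for trajectories driven by the same noise \cite{LXYZ}. For averages of smooth functions of the position, the classical expansions indicate the order $\eps^2$ \cite{Titulaer}; see \cite{Brehier} for a rigorous analysis of weak errors with smooth coefficients. The constants produced by such expansions involve higher derivatives of the force and of the observable.

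In this work, we prove the order $\eps^2$ in Wasserstein distance, with constants that involve only a lower bound on the Hessian of the potential. For convex potentials we find
\begin{equation}
\sup_{t\ge0}W_2(n_t,\rho_t)\le 4A\,\eps^2\qquad\text{for all }\eps>0 ,
\label{intro}
\end{equation}
where $n_t$ and $\rho_t$ are the underdamped and overdamped laws of the position. The amplitude $A$ is given by averages in the initial state. At constant temperature it is a norm of the Dissipation Function, and \eqref{intro} is then sharp within a factor $4$, as $\eps\to0$, for every such system. A change of temperature puts the momenta far from equilibrium, but we show that it does not lower the order. We then extend the estimate to nonconvex potentials.

Our starting point is a second-order differential inequality for the squared Wasserstein distance. Such inequalities were obtained for damped Euler equations by Carrillo, Choi and Tse \cite{CCT}. For the Kramers equation they are due to Lu \cite{Lu} and to Li and Lu \cite{LiLu}, who used them to prove entropy decay. We need a version with a time-dependent reference temperature, which we derive by their method. The main new step is to compare the underdamped law with the overdamped one at a \emph{later, exponentially distributed time}, which makes the leading error terms cancel. The argument uses the doubling of variables of Kruzhkov \cite{Kruzhkov}, and its outcome is analogous to the optimal error bounds for the implicit Euler scheme \cite{NSV,AGS}.

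Section~\ref{sec:2} introduces the model and its Dissipation Functions. In Sec.~\ref{sec:3} we derive the inequality that compares the two dynamics. Section~\ref{sec:4} treats convex potentials and the optimality of the rate, and Sec.~\ref{sec:5} treats nonconvex potentials. Section~\ref{sec:6} contains the conclusions. Two technical derivations are given in the Appendices.

\section{Dissipation Functions for anharmonic Brownian systems}
\label{sec:2}

Let $(q,p)\in\R^d\times\R^d$, and choose units in which the mass, the friction constant and the temperature of the perturbed bath equal one. With the scaling of \cite{CRV}, the perturbed dynamics reads
\begin{equation}
dq=\frac p\eps\,dt,\qquad dp=-\frac1\eps\nabla U(q)\,dt-\frac{p}{\eps^2}\,dt+\frac{\sqrt2}{\eps}\,dB(t),
\label{UD}
\end{equation}
where $B$ is a standard Wiener process. Its overdamped counterpart is
\begin{equation}
dq=-\nabla U(q)\,dt+\sqrt2\,dB(t),
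\label{OD}
\end{equation}
with generator $L=\Delta-\nabla U\cdot\nabla$. We write $\tau=\eps^2$ for the relaxation time of the momentum.

For $t\le0$ the system is in equilibrium with a potential $U_0$ at a temperature $\theta_0>0$ (in the notation of \cite{CRV}, $\theta_0=\beta/\beta_0$). Thus
\begin{equation}
f_0(q,p)=\rho_0(q)M_{\theta_0}(p),\qquad \rho_0\propto e^{-U_0/\theta_0},\qquad M_\theta(p)=(2\pi\theta)^{-d/2}e^{-|p|^2/2\theta}.
\label{f0}
\end{equation}
We denote by $f_t$ the law of \eqref{UD}, by $n_t$ its position marginal, and by $\langle\cdot\rangle^\eps_t$ the corresponding average. The law at time $t$ of \eqref{OD} started from $\sigma$ is $P_t\sigma$. We set $\rho_t=P_t\rho_0$, with average $\langle\cdot\rangle_t$.

Throughout the paper, $U$ and $U_0$ are of class $C^2$ with Hessians of at most polynomial growth, $U$ is bounded below, and $\rho_0$ has moments of all orders. These conditions only serve to justify the computations. The one quantitative assumption is
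\begin{equation}
\nabla^2U\ge-\kappa\,\mathrm{Id}\qquad\text{for some }\kappa\ge0 .
\label{kappa}
\end{equation}
No convexity is required of $U_0$.

The Dissipation Function is obtained by applying the Fokker--Planck operator to the initial density and dividing by that density. Setting $h=U-U_0/\theta_0$, one finds for \eqref{UD} and \eqref{OD}, respectively,
\begin{equation}
\Omega^\eps=\frac{p\cdot\nabla(U_0-U)}{\eps\theta_0}+\frac{1-\theta_0^{-1}}{\eps^2}\Big(d-\frac{|p|^2}{\theta_0}\Big),
\qquad
\Omega=\frac{\nabla\cdot(\rho_0\nabla h)}{\rho_0}=Lh+|\nabla h|^2 .
\label{Om}
\end{equation}
The responses of an observable $O(q)$ are
\begin{equation}
\mathcal R^\eps_O(t)=\langle O\rangle^\eps_t-\langle O\rangle_0,\qquad \mathcal R_O(t)=\langle O\rangle_t-\langle O\rangle_0 .
\end{equation}
The Exact Response Formula of \cite{CRV} expresses them as $\int_0^t\langle O(q_s)\Omega^\eps(q_0,p_0)\rangle_0\,ds$ and $\int_0^t\langle O(q_s)\Omega(q_0)\rangle_0\,ds$, each along its own dynamics.

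We compare the responses through the Wasserstein distances $W_1\le W_2$. Taylor's formula along an optimal coupling gives
\begin{subequations}
\label{obs}
\begin{align}
|\mathcal R^\eps_O(t)-\mathcal R_O(t)|&\le \mathrm{Lip}(O)\,W_1(n_t,\rho_t),\label{obs1}\\
|\mathcal R^\eps_O(t)-\mathcal R_O(t)|&\le\langle|\nabla O|^2\rangle_t^{1/2}\,W_2(n_t,\rho_t)+\tfrac12\|\nabla^2O\|_\infty W_2^2(n_t,\rho_t).\label{obs2}
\end{align}
\end{subequations}

Finally, we define the amplitude of the perturbation. Let $\|\cdot\|_0$ be the norm of $L^2(\rho_0)$. By truncation and mollification, $\nabla h$ and $\nabla\log\rho_0$ are limits in this norm of gradients of functions in $C_c^\infty$. Since $\langle O\,\Omega\rangle_0=-\langle\nabla O\cdot\nabla h\rangle_0$, it follows that
\begin{equation}
\|\Omega\|_{-1}:=\sup\big\{\langle O\,\Omega\rangle_0:\ O\in C_c^\infty,\ \|\nabla O\|_0\le1\big\}=\|\nabla h\|_0 .
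\end{equation}
The amplitude is
\begin{equation}
A=\|\Omega\|_{-1}+(\zeta-1)\Lambda,\qquad \zeta=\max\{\theta_0,\theta_0^{-1}\},\qquad \Lambda=\max\{\|\nabla U\|_0,\|\nabla\log\rho_0\|_0\}.
\label{A}
\end{equation}
If the temperature does not change, $A=\|\Omega\|_{-1}$ is the root mean square of the perturbing force.

\section{From the underdamped to the overdamped free energy balance}
\label{sec:3}

For a density $\nu$ with finite second moment, let
\[
S(\nu)=\int\nu\log\nu,\quad V(\nu)=\int U\nu,\quad F_\theta=V+\theta S,\quad F=F_1,\quad I(\nu)=\int|\nabla\log\nu+\nabla U|^2\nu .
\]
In particular $I(\rho_0)=\|\Omega\|_{-1}^2$. Relative entropy is denoted by $H(\cdot|\cdot)$.

\paragraph{The overdamped dynamics.}
The semigroup $P_s$ is the gradient flow of the free energy $F$ for the distance $W_2$ \cite{JKO}. We use the following standard consequences of \eqref{kappa}, see \cite[Secs.~2.4, 10.4 and 11.2]{AGS}. Let $F(\sigma)$, $I(\sigma)$ and $F(\nu)$ be finite, and put $\sigma_s=P_s\sigma$. Then
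\begin{subequations}
\begin{align}
&\frac{d}{ds}\frac12W_2^2(\nu,\sigma_s)\le F(\nu)-F(\sigma_s)+\frac\kappa2W_2^2(\nu,\sigma_s)\quad\text{for a.e. }s,\label{O1}\\
&W_2(\sigma_s,\sigma_{s'})\le(s'-s)e^{\kappa s'}\sqrt{I(\sigma)},\qquad 0\le F(\sigma_s)-F(\sigma_{s'})\le(s'-s)e^{2\kappa s'}I(\sigma),\label{O2}\\
&F(\nu)\ge F(\sigma)-\sqrt{I(\sigma)}\,W_2(\nu,\sigma)-\frac\kappa2W_2^2(\nu,\sigma),\label{O3}
\end{align}
\end{subequations}
where $s\le s'$. The last line is the HWI inequality \cite{OV}, which we shall also use with $U=0$. Moreover, $W_2(P_s\nu,P_s\nu')\le e^{\kappa s}W_2(\nu,\nu')$ for all $\nu,\nu'$.

\paragraph{The underdamped dynamics.}
In this section the initial law of \eqref{UD} may be any density with finite entropy and moments of all orders. We fix any $\alpha_0>-1$ and introduce a reference temperature
\begin{equation}
\theta(t)=1+\alpha(t),\qquad\alpha(t)=\alpha_0e^{-2t/\tau}.
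\label{theta}
\end{equation}
The kinetic and total free energies at this temperature are
\[
K(t)=\theta(t)\,H\big(f_t\,\big|\,n_t\otimes M_{\theta(t)}\big)\ge0,\qquad E(t)=F_{\theta(t)}(n_t)+K(t).
\]
In Appendices \ref{app:A} and \ref{app:B} we show that $E$ is locally absolutely continuous, that $K$ and $S(n_t)$ are locally bounded, that $K$ is upper semicontinuous, and that
\begin{subequations}
\begin{align}
\tau E'(t)&\le-2\alpha(t)S(n_t)-2K(t),\label{U1}\\
W_2(n_t,n_{t'})&\le\int_t^{t'}\sqrt{2K(s)/\tau}\,ds\qquad(t\le t'),\label{U2}\\
\Big(\tau\frac{d^2}{dt^2}+\frac d{dt}\Big)\frac12W_2^2(n_t,\sigma)&\le F_{\theta(t)}(\sigma)-F_{\theta(t)}(n_t)+2K(t)+\frac\kappa2W_2^2(n_t,\sigma).\label{U3}
\end{align}
\end{subequations}
Inequality \eqref{U3} holds in the sense of distributions on $(0,\infty)$, for every $\sigma$ with $F(\sigma)<\infty$. The terms $2K$ in \eqref{U1} and \eqref{U3} have opposite signs and will cancel exactly.

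\paragraph{Comparison of the two dynamics.}
Assume $\kappa\tau<1/2$, and let $\sigma_s=P_s\sigma$ be as above. We define
\[
\Phi(t,s)=\frac12W_2^2(n_t,\sigma_s),\qquad \Psi(t,s)=\int_0^\infty e^{-r}\,\Phi(t,s+\tau r)\,dr ,
\]
and, in the same way, $\bF(s)=\int_0^\infty e^{-r}F(\sigma_{s+\tau r})\,dr$ and $\bS(s)=\int_0^\infty e^{-r}S(\sigma_{s+\tau r})\,dr$. The integrals converge by \eqref{O2}; for the last one, note that $S$ is bounded above by $F-\inf U$ and below in terms of the second moment. The functions $\Phi$ and $\Psi$ are locally Lipschitz, and
\begin{equation}
\tau\partial_s\Psi=\Psi-\Phi,\qquad \tau\bF'(s)=\bF(s)-F(\sigma_s).
\label{exp}
\end{equation}
Let $\mathsf D=\partial_t+\partial_s$. The first relation in \eqref{exp} gives the identity of distributions
\begin{equation}
\mathsf D\big(\tau\mathsf D\Psi+2\Phi-\Psi\big)=\mathsf D\big(\tau\partial_t\Psi+\Phi\big)=(\tau\partial_t^2+\partial_t)\Psi+\partial_s\Phi .
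\label{key}
\end{equation}
The exponential weight was chosen so that no mixed derivative remains on the right. We bound the first term there by averaging \eqref{U3} over the densities $\sigma_{s+\tau r}$, and the second by \eqref{O1} with $\nu=n_t$. The terms $F(n_t)$ cancel, and \eqref{key} is at most
\[
\tau\bF'(s)+\alpha(t)\big[\bS(s)-S(n_t)\big]+2K(t)+\kappa(\Psi+\Phi).
\]

This bound is locally bounded and continuous in $s$. We test the inequality with a nonnegative function of $t$ times an approximate identity in $s-t$. Since $\mathsf D$ annihilates the second factor, we can pass to the limit and restrict to $s=t$. With the notation
\[
\phi(t)=\Phi(t,t),\qquad\psi(t)=\Psi(t,t),\qquad\chi=\psi'-(\psi-\phi)/\tau,
\]
we obtain
\begin{equation}
(\tau\chi+\phi)'\le\tau\bF'+\alpha\big[\bS-S(n_t)\big]+2K+\kappa(\phi+\psi).
\label{diag}
\end{equation}
Since $\partial_s\Psi$ is continuous, $\chi(t)=\partial_t\Psi(t,s)|_{s=t}$ wherever $\psi$ is differentiable. By Minkowski's inequality, $|\sqrt{2\Psi(t',s)}-\sqrt{2\Psi(t,s)}|\le W_2(n_t,n_{t'})$. Therefore \eqref{U2} gives the first of the bounds
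\begin{equation}
\tau|\chi|\le2\sqrt{\tau K\psi},\qquad\qquad \psi-\phi\le\tau\big[F(n_t)-\bF(t)\big]+\kappa\tau\psi .
\label{aux}
\end{equation}
The second follows from \eqref{exp} by averaging \eqref{O1}.

A tilde will denote an increment from the initial position law, as in $\tS(\nu)=S(\nu)-S(n_0)$. Since $\tau\alpha'=-2\alpha$, inequality \eqref{U1} reads $\tau[E-\alpha S(n_0)]'\le-2\alpha\tS(n_t)-2K$, where $E-\alpha S(n_0)=F(n_t)+K+\alpha\tS(n_t)$. We add this to \eqref{diag} and integrate. The limit at $t=0^+$ is bounded by means of \eqref{aux} and the upper semicontinuity of $K$. For a.e.\ $t$ we find
\begin{equation}
\tau\chi+\phi+\tau\big[F(n_t)-\bF(t)+K(t)\big]\le\Gamma_0+\Gamma_1(t)+\kappa\int_0^t(\phi+\psi)\,ds,
\label{master}
\end{equation}
where
\begin{align*}
\Gamma_0&=\phi(0)+2\sqrt{\tau K(0)\psi(0)}+\tau\big[F(n_0)+K(0)-\bF(0)\big],\\
\Gamma_1(t)&=\int_0^t\alpha(s)\big[\bS(s)-S(n_0)-3\tS(n_s)\big]ds-\tau\alpha(t)\tS(n_t).
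\end{align*}
Using the second bound in \eqref{aux} and $K\ge0$, we arrive at the comparison inequality
\begin{equation}
\tau\psi'+\phi\le\Gamma_0+\Gamma_1(t)+\kappa\tau\psi+\kappa\int_0^t(\phi+\psi)\,ds .
\label{comp}
\end{equation}

\paragraph{The initial layer.}
We now return to the initial state \eqref{f0} and choose $\alpha_0=\theta_0-1$ and $\sigma=\rho_0$. Then $K(0)=\phi(0)=0$. To estimate $\Gamma_1$ we need to control the entropy of the position while the momenta thermalize. Define
\[
\ell(t)=\int_0^t\sqrt{2K/\tau}\,ds,\qquad Q(t)=\int_0^t\frac{2K}{\tau}\,ds,\qquad v(x)=\Lambda x+\frac\kappa2x^2 .
\]
Then $W_2(n_t,\rho_0)\le\ell(t)$ and $\ell^2\le tQ$. By \eqref{O3} with $U=0$, and by \eqref{kappa} along an optimal coupling,
\begin{equation}
\tS(\nu)\ge-v\big(W_2(\nu,\rho_0)\big),\qquad\tV(\nu)\ge-v\big(W_2(\nu,\rho_0)\big).
\label{slopes}
\end{equation}
In the next lines all functionals are evaluated at $n_t$. The function $\tE=\tV+\theta\tS+K$ vanishes at $t=0$, and \eqref{U1} gives $\tE'\le\theta'\tS-Q'$.

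If $\theta_0\ge1$, then $\theta'\le0$. Since $\ell$ is nondecreasing, \eqref{slopes} yields
\[
\tF-(\theta-1)v(\ell)\le\tE\le(\theta_0-\theta)v(\ell)-Q .
\]
If $\theta_0<1$, then $\theta'>0$ and $\theta<1$. In this case $(\tE/\theta)'\le-\theta'\tV/\theta^2-Q'$, and \eqref{slopes} yields
\[
\tF-(\theta^{-1}-1)v(\ell)\le\tE/\theta\le(\theta_0^{-1}-\theta^{-1})v(\ell)-Q .
\]
In both cases,
\begin{equation}
\tF(n_t)+Q\le(\zeta-1)v(\ell).
\label{layer0}
\end{equation}
Together with \eqref{O3}, this gives $\ell^2/t\le A\ell+\zeta\kappa\ell^2/2$, that is,
\begin{equation}
\ell(t)\le\frac{At}{1-\zeta\kappa t/2}\qquad\text{for }\zeta\kappa t<2 .
\label{layer1}
\end{equation}
The entropy terms in $\Gamma_1$ now satisfy
\begin{equation}
-\alpha_0\tS(n_t)\le(\zeta-1)\,v(\ell(t)),\qquad \alpha_0\tS(\rho_s)\le(\zeta-1)\,v\big(se^{\kappa s}\|\Omega\|_{-1}\big).
\label{layer2}
\end{equation}
For $\theta_0\ge1$, the first inequality is \eqref{slopes}. For $\theta_0<1$, it follows from $-\alpha_0=1-1/\zeta$ and $\tS=\tF-\tV\le\zeta v(\ell)$, by \eqref{slopes} and \eqref{layer0}. For the second, $\tF(\rho_s)\le0$ and \eqref{slopes} imply $|\tS(\rho_s)|\le v(W_2(\rho_s,\rho_0))$, and we use \eqref{O2} and $|\alpha_0|\le\zeta-1$.

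\section{Exact response for convex potentials}
\label{sec:4}

Let $\kappa=0$, and write $A=a+b$ with $a=\|\Omega\|_{-1}$ and $b=(\zeta-1)\Lambda$. By \eqref{O2}, $\Gamma_0=\tau[F(\rho_0)-\bF(0)]\le\tau^2a^2$. By \eqref{layer1} and \eqref{layer2},
\[
\Gamma_1(t)\le\int_0^\infty e^{-2s/\tau}\big[ab(s+\tau)+3Abs\big]ds+\tau Ab\,te^{-2t/\tau}
\le\tau^2\Big[\frac34ab+\Big(\frac34+\frac1{2e}\Big)Ab\Big].
\]
Hence $\Gamma_0+\Gamma_1\le\tau^2(a^2+ab+Ab)=c^2$, where $c=\tau A$. The comparison inequality becomes
\begin{equation}
\tau\psi'+\phi\le c^2 .
\label{ode}
\end{equation}
Let $w=\sqrt{2\phi}=W_2(n_t,\rho_t)$. By \eqref{O2}, $|W_2(n_t,\rho_{t+\tau r})-w|\le cr$. Averaging over $r$, we get
\begin{equation}
\psi\le\tfrac12w^2+cw+c^2,\qquad w\le\sqrt{2\psi}+c .
\label{tri}
\end{equation}
Whenever $\psi>(2+\sqrt2)c^2$, the first inequality forces $w>\sqrt2\,c$, and then \eqref{ode} gives $\psi'<0$. Since $\psi(0)\le c^2$, we conclude that, at all times,
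\[
\psi\le(2+\sqrt2)c^2,\qquad w\le\Big(1+\sqrt{4+2\sqrt2}\Big)c\le4c .
\]

The momenta and the free energy are controlled by \eqref{master}. Indeed, \eqref{aux} gives $\tau|\chi|\le\frac12\tau K+2\psi$, so that
\[
\psi+\tfrac12\tau K\le\phi+\tau\big[F(n_t)-\bF(t)\big]+\tfrac12\tau K\le c^2+2\psi .
\]
For a.e.\ $t$ this implies $K\le9\tau A^2$ and $F(n_t)-F(\rho_t)\le F(n_t)-\bF(t)\le8\tau A^2$. Talagrand's inequality \cite{Talagrand}, applied to the law of $p$ given $q$, gives $W_2^2(f_t,n_t\otimes M_{\theta(t)})\le2K\le18\tau A^2$. The bounds on this distance and on $F(n_t)$ extend to every $t$ by lower semicontinuity. Finally, \eqref{O3} gives $F(\rho_t)-F(n_t)\le aw\le4\tau A^2$. We have proved the following result.

\begin{theorem}
\label{thm:convex}
Let $U$ be convex. For every dimension $d$, every $\theta_0>0$, every $\eps>0$ and every $t\ge0$,
\begin{equation}
W_2(n_t,\rho_t)\le4A\eps^2 .
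\label{main}
\end{equation}
Moreover, with $\theta(t)=1+(\theta_0-1)e^{-2t/\eps^2}$,
\begin{equation}
|F(n_t)-F(\rho_t)|\le8A^2\eps^2,\qquad W_2\big(f_t,\rho_t\otimes M_{\theta(t)}\big)\le5A\eps+4A\eps^2 .
\label{main2}
\end{equation}
\end{theorem}

By \eqref{obs1}, the two responses of any Lipschitz observable satisfy
\begin{equation}
\sup_{t\ge0}|\mathcal R^\eps_O(t)-\mathcal R_O(t)|\le4A\,\mathrm{Lip}(O)\,\eps^2 .
\label{resp}
\end{equation}
This requires neither a spectral gap nor confinement by $U$. If $e^{-U}$ is integrable, the distance $W_2$ between $\rho_t$ and the Gibbs state does not increase, so the second moment of $\rho_t$ is bounded. Then \eqref{obs2} gives a uniform error $O(\eps^2)$ also for observables with bounded Hessian.

As an example, take a lattice with convex anharmonic interactions, and switch on a constant force of intensity $\mathsf f$ on one particle. Then $A=\mathsf f$, and \eqref{resp} is independent of the size of the lattice and of the stiffness of the bonds.

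For the oscillator of \cite{CRV}, we have $U=\omega^2q^2/2$, and $\rho_0$ has standard deviation $s_0=\sqrt{\theta_0}/\omega_0$. Then \eqref{main} gives
\[
\Big|\sqrt{\langle q^2\rangle^\eps_t}-\sqrt{\langle q^2\rangle_t}\Big|\le4\eps^2\Big(|\omega^2s_0-s_0^{-1}|+(\zeta-1)\max\{\omega^2s_0,s_0^{-1}\}\Big),
\]
which contains the commutation found there. The limits of $\langle p^2\rangle^\eps_t$ and $\langle qp\rangle^\eps_t$ computed in \cite{CRV} follow from \eqref{main2}, which also resolves the thermalization of the momentum in time.

It was noted in \cite{CRV} that the averages of the two Dissipation Functions do not agree in the overdamped limit. For $\theta_0=1$ we can identify the correct counterpart of $\Omega^\eps$. By \eqref{Om}, $\Omega^\eps$ is then minus the time derivative of $h$ along \eqref{UD}, whereas $\Omega-|\nabla h|^2=Lh$. Hence
\[
\int_0^t\langle\Omega^\eps\rangle_s^\eps\,ds-\int_0^t\big\langle|\nabla h|^2-\Omega\big\rangle_s\,ds=\mathcal R_h(t)-\mathcal R^\eps_h(t).
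\]
The right side is $O(\eps^2)$, uniformly in time, whenever $h$ belongs to one of the two classes of observables above.

\paragraph{Optimality of the rate.}
The following computation does not use convexity. In the fast time $\xi=t/\tau$, Eq.~\eqref{UD} becomes
\[
dq=\eps p\,d\xi,\qquad dp=-\eps\nabla U\,d\xi-p\,d\xi+\sqrt2\,dB(\xi).
\]
On bounded intervals of $\xi$, all moments are bounded uniformly in $\eps\le1$ (Appendix~\ref{app:A}). Hence $q$ converges in every $L^k$ to its initial value. Likewise $p$ converges to an Ornstein--Uhlenbeck process, independent of that value, whose law is the Maxwellian at temperature $1+\alpha_0e^{-2\xi}$.

For $O\in C_c^\infty$, the function $y(\xi)=\mathcal R^\eps_O(\tau\xi)/\tau$ satisfies $y(0)=y'(0)=0$ and, by It\^o's formula,
\[
y''+y'=\big\langle p\cdot\nabla^2O\,p-\nabla U\cdot\nabla O\big\rangle^\eps_{\tau\xi}\ \longrightarrow\ \langle LO\rangle_0+\alpha_0e^{-2\xi}\langle\Delta O\rangle_0 ,
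\]
locally uniformly in $\xi$. With $u=1-e^{-\xi}$, this gives $y\to(\xi-u)\langle LO\rangle_0+\frac12\alpha_0u^2\langle\Delta O\rangle_0$. On the other hand, $\mathcal R_O(\tau\xi)/\tau\to\xi\langle LO\rangle_0$. After an integration by parts,
\begin{equation}
\lim_{\eps\to0}\frac{\mathcal R^\eps_O(\tau\xi)-\mathcal R_O(\tau\xi)}{\eps^2}=\Big\langle\nabla O\cdot\Big(u\nabla h-\frac{\alpha_0}2u^2\nabla\log\rho_0\Big)\Big\rangle_0 .
\label{slip}
\end{equation}
We insert this in \eqref{obs2}, whose quadratic term is negligible along any sequence on which $W_2/\eps^2$ is bounded. Optimizing over $O$ and $\xi$, we obtain a lower bound.

\begin{theorem}
\label{thm:lower}
For all $U$, $U_0$ and $\theta_0$ as in Sec.~\ref{sec:2},
\[
\liminf_{\eps\to0}\ \eps^{-2}\sup_{t\ge0}W_2(n_t,\rho_t)\ \ge\ \max_{0\le u\le1}\Big\|u\nabla h-\frac{\theta_0-1}2u^2\nabla\log\rho_0\Big\|_0 .
\]
The right side is positive unless $\theta_0=1$ and $U-U_0$ is constant. In particular, if $U$ is convex and $\theta_0=1$, then as $\eps\to0$
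\[
(1-o(1))\,\|\Omega\|_{-1}\,\eps^2\le\sup_{t\ge0}W_2(n_t,\rho_t)\le4\,\|\Omega\|_{-1}\,\eps^2 .
\]
\end{theorem}

By \eqref{slip} and \eqref{obs1}, the order cannot be improved in $W_1$ either. We also note that the second term of $A$ cannot be dropped. If $U=U_0/\theta_0$ with $\theta_0\ne1$, then $\Omega=0$ and the overdamped system does not respond, while the underdamped one responds at order $\eps^2$.

\section{Exact response for nonconvex potentials}
\label{sec:5}

We now let $\kappa>0$ and assume that $e^{-U}$ is integrable. We normalize $\int e^{-U}=1$, so that $F\ge0$. Set
\[
H_0=H\big(f_0\,\big|\,e^{-U}\otimes M_1\big),\qquad t_*=\frac1{16\zeta\kappa},
\]
and assume $\tau\le t_*/2$. In this section $C$ denotes numerical constants. We estimate the error on intervals of length $t_*$, and then restart the comparison at suitably chosen times.

\paragraph{Local errors.}
Suppose that, for some $R$, we have on $[0,t_*]$
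\begin{equation}
\Gamma_0+\Gamma_1\le R^2,\qquad\psi(0)\le R^2,\qquad|\sqrt\psi-\sqrt\phi|\le R .
\label{R}
\end{equation}
Then $\psi/2-R^2\le\phi\le2\psi+2R^2$. Let $\psi^*$ be the maximum of $\psi$ on $[0,t_*]$. Since $\kappa\tau\le\kappa t_*\le1/16$, inequality \eqref{comp} gives $\tau\psi'+\psi/2\le\frac{17}8R^2+\psi^*/4$. Therefore $\psi^*\le\frac{17}4R^2+\psi^*/2$, so that $\psi^*\le9R^2$ and
\begin{equation}
\phi\le16R^2\qquad\text{on }[0,t_*].
\label{local}
\end{equation}
To verify \eqref{R} we use two consequences of \eqref{O2}, valid on $[0,t_*]$:
\begin{equation}
|\sqrt\psi-\sqrt\phi|\le C\tau\sqrt{I(\sigma)},\qquad F(\sigma)-\bF(0)\le C\tau I(\sigma).
\label{short}
\end{equation}

On the first interval we take $\sigma=\rho_0$ and $\alpha_0=\theta_0-1$. For $t\le t_*$, Eqs.~\eqref{layer1} and \eqref{layer2} give
\[
\ell\le2At,\qquad-\alpha_0\tS(n_t)\le3A^2t,\qquad\alpha_0\big[\bS(t)-S(\rho_0)\big]\le CA^2(t+\tau),
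\]
where we used $(\zeta-1)v(x)\le Ax+\zeta\kappa x^2/2$. Thus $\Gamma_1\le C\tau^2A^2$, and by \eqref{short} condition \eqref{R} holds with $R=C\tau A$. Hence
\begin{equation}
W_2(n_t,\rho_t)\le C\tau A\qquad(0\le t\le t_*).
\label{first}
\end{equation}

From now on we take $\alpha_0=0$ in \eqref{theta}, which is allowed whatever the initial law. Then $\Gamma_1=0$, $E\ge0$, $E(0)=H_0$ and $E'\le-2K/\tau$. Given a time $s$, let $\mu$ minimize $F(\mu)+W_2^2(n_s,\mu)/2\tau$. The minimizer exists, and it satisfies $\tau^2I(\mu)\le W_2^2(n_s,\mu)$ \cite[Lemma~3.1.3 and Sec.~10.4]{AGS}. Put $D(s)=E(s)-F(\mu)$. Comparing $\mu$ with the competitor $n_s$, we get
\begin{equation}
K(s)+\frac1{2\tau}W_2^2(n_s,\mu)\le D(s),\qquad\tau I(\mu)\le2D(s).
\label{D}
\end{equation}
We apply \eqref{comp} with initial law $f_s$ and $\sigma=\mu$. By \eqref{short} and \eqref{D}, condition \eqref{R} holds with $R^2=C\tau D(s)$. Since $W_2(P_t\mu,P_tn_s)\le e^{\kappa t}W_2(\mu,n_s)$, we deduce from \eqref{local} that
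\begin{equation}
W_2(n_{s+t},P_tn_s)\le C\sqrt{\tau D(s)}\qquad(0\le t\le t_*).
\label{restart}
\end{equation}

\paragraph{Choice of the restarting times.}
It remains to show that $D$ is of order $\tau$ at sufficiently many times. Since $\int_0^\infty K\,dt\le\tau H_0/2$, there is $t_0\in(0,\tau)$ such that the grid $t_j=t_0+j\tau$ satisfies $\sum_{j\ge0}K(t_j)\le H_0/2$. Let $\mu_j$, $D_j$ and $K_j$ refer to the time $t_j$, and define
\[
e_j=E(t_j)-E(t_{j+1}),\qquad\Phi_j(t)=\tfrac12W_2^2(n_t,\mu_j),\qquad Y_j=F(\mu_j)+\Phi_j(t_j)/\tau .
\]
Then $0\le Y_j\le H_0$, $\sum_je_j\le H_0$ and $\int_{t_j}^{t_{j+1}}K\,dt\le\tau e_j/2$.

On $[t_j,t_{j+1}]$, Eq.~\eqref{U2} gives $W_2^2(n_t,n_{t_j})\le\tau e_j$, whence $\Phi_j\le\tau(2D_j+e_j)$. Writing $F(n_t)=E-K$ in \eqref{U3}, we find on this interval
\[
\tau\Phi_j''+\Phi_j'\le F(\mu_j)-E+3K+\kappa\Phi_j\le-\tfrac78D_j+\tfrac{17}{16}e_j+3K .
\]
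Moreover, the right derivative of $\Phi_j$ at $t_j$ is at most $2\sqrt{D_jK_j}$, by \eqref{U2}, \eqref{D} and the upper semicontinuity of $K$. We multiply the differential inequality by $1-e^{-(t_{j+1}-t)/\tau}$ and integrate over the interval. This weight lies in $[0,1]$ and has integral $\tau/e$. Using the minimality of $\mu_{j+1}$, we obtain
\[
Y_{j+1}-Y_j\le\frac{\Phi_j(t_{j+1})-\Phi_j(t_j)}\tau\le2\sqrt{D_jK_j}-\frac3{10}D_j+2e_j\le-\frac15D_j+10K_j+2e_j .
\]
Summation gives $\sum_jD_j\le40H_0$.

Each interval $[kt_*/2,(k+1)t_*/2)$ contains at least $t_*/4\tau$ grid points. For $k\ge1$, let $s_k$ be one of them at which $D$ is smallest, and let $s_0=0$. Then $s_{k+1}-s_k\le t_*$ and $\sum_{k\ge1}D(s_k)\le160\,\tau H_0/t_*$. By \eqref{first} and \eqref{restart}, the local errors $w_k=\sup_{0\le t\le t_*}W_2(n_{s_k+t},P_tn_{s_k})$ satisfy
\begin{equation}
\sum_{k\ge0}w_k^2\le C\tau^2\big(A^2+\zeta\kappa H_0\big).
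\label{sum}
\end{equation}

\paragraph{Global error.}
Let $m\in\{1,2\}$, and suppose that $W_m(P_t\nu,P_t\nu')\le G(t)W_m(\nu,\nu')$ for all $\nu,\nu'$ and $t$. For $s_N\le t<s_{N+1}$, put $s_k'=\min\{s_{k+1},t\}$. We use the triangle inequality along the chain $P_{t-s_0}n_{s_0},\dots,P_{t-s_N}n_{s_N},n_t$, and find
\[
W_m(n_t,\rho_t)\le\sum_{k=0}^NG(t-s_k')\,w_k\le\Big(\sum_{k=0}^NG(t-s_k')^2\Big)^{1/2}\Big(\sum_{k\ge0}w_k^2\Big)^{1/2}.
\]
Here $(N-k-2)_+\,t_*/2\le t-s_k'\le t-kt_*/2$. For $G(t)=e^{\kappa t}$, which is always admissible when $m=2$, the sum of the $G^2$ is at most $C\zeta e^{2\kappa t}$. For $G(t)=G_0e^{-\lambda t}$, it is at most $G_0^2(3+1/\lambda t_*)$. Together with \eqref{sum}, this proves our last result.

\begin{theorem}
\label{thm:nonconvex}
Let $U$ satisfy \eqref{kappa} with $\kappa>0$, let $\int e^{-U}=1$, and let $32\zeta\kappa\eps^2\le1$. There is a numerical constant $C$ such that, for all $t\ge0$,
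\[
W_2(n_t,\rho_t)\le C\sqrt\zeta\,e^{\kappa t}\big(A^2+\zeta\kappa H_0\big)^{1/2}\eps^2 .
\]
Suppose in addition that $W_m(P_t\nu,P_t\nu')\le G_0e^{-\lambda t}W_m(\nu,\nu')$ for all $\nu,\nu'$ and $t$, with $\lambda>0$ and $m=1$ or $2$. Then
\begin{equation}
\sup_{t\ge0}W_m(n_t,\rho_t)\le CG_0\Big(1+\frac{\zeta\kappa}\lambda\Big)^{1/2}\big(A^2+\zeta\kappa H_0\big)^{1/2}\eps^2 .
\label{uniform}
\end{equation}
\end{theorem}

The additional hypothesis concerns only the overdamped dynamics. By a theorem of Eberle \cite{Eberle}, it holds with $m=1$ if, besides \eqref{kappa}, there are $\kappa'>0$ and $R_0$ such that
\[
(\nabla U(x)-\nabla U(y))\cdot(x-y)\ge\kappa'|x-y|^2\qquad\text{for }|x-y|\ge R_0 .
\]
The constants $G_0$ and $\lambda$ then depend only on $\kappa$, $\kappa'$ and $R_0$. This covers, for instance, the double well $U=(|q|^2-1)^2$, up to normalization. For such potentials, \eqref{obs1} and \eqref{uniform} show that the responses of all Lipschitz observables agree to order $\eps^2$, uniformly in time. By \eqref{slip}, this order is exact.

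\section{Conclusions}
\label{sec:6}

We have shown that the exact response of position observables commutes with the overdamped limit up to an error of exact order $\eps^2$, for anharmonic systems and for changes of potential and temperature of any size. For convex potentials the bound is explicit, and it holds at all times and all frictions. At constant temperature the Dissipation Function thus has a second role: besides generating the response, its norm $\|\Omega\|_{-1}$ gives the leading error made by neglecting inertia, within a factor $4$. For nonconvex potentials, uniformity in time follows from the stability of the reduced dynamics alone.

Some questions remain open. The best constant in \eqref{main} lies between $1$ and $4$, and we have not determined it. Our derivation uses conservative forces, a constant friction coefficient and a single bath, so it does not cover the state-dependent coefficients of \cite{XZ} or the singular interactions of \cite{CT}. It would be of interest to find a counterpart of \eqref{comp} for systems that approach a nonequilibrium steady state.

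\appendix

\section{Derivation of the free energy inequality}
\label{app:A}

Let $\mathcal E=1+U-\inf U+|p|^2/2$, and let $L^\eps$ be the generator of \eqref{UD}. The Hamiltonian part of $L^\eps$ conserves $\mathcal E$, so that $L^\eps\mathcal E^k\le C_{k,d}\,\mathcal E^k/\tau$. Thus the process does not explode, and all moments of $p$ and of $q=q_0+\eps^{-1}\int p\,dt$ are locally bounded in time. On bounded intervals of $t/\tau$, the bounds are uniform in $\eps\le1$. In the rest of the Appendices we work on a bounded time interval, and constants may depend on all the data.

We regularize with the kernel $\eta(x)=c_N(1+|x|^2)^{-N}$, where $N$ is large. Let $Z$ have density $\eta$ and be independent of the process, and let $\eta_\delta$ be the density of $\delta Z$, with $\delta\le1$. Then
\begin{equation}
|\nabla^k\eta_\delta|\le C_k\delta^{-k}\eta_\delta,\qquad C_\delta^{-1}(1+|y|^2)^{-N}\le\frac{\eta_\delta(x-y)}{\eta_\delta(x)}\le C_\delta(1+|y|^2)^N .
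\label{kernel}
\end{equation}
Since all moments are finite, a regularized law is bounded above and below by multiples of $\eta_\delta$. The regularized moments, their spatial derivatives and, by It\^o's formula, their first time derivatives are continuous and bounded by multiples of $\eta_\delta$. This justifies the differentiations and integrations by parts below.

Here we use the kernel in $\R^{2d}$. Let $z_t=(q_t,p_t)$, let $g_t=f_t*\eta_\delta$, and let $\mathsf b$ be the drift of \eqref{UD}, for which $\nabla\cdot\mathsf b=-d/\tau$. Write $J(g)=\int|\nabla_pg|^2/g$. The equation $\partial_tg=-\nabla\cdot((\mathsf bf)*\eta_\delta)+\tau^{-1}\Delta_pg$ gives
\[
\frac d{dt}S(g_t)=\frac{d-J(g_t)}\tau+r_\delta(t),\qquad r_\delta=\EE\big[(\mathsf b(z_t)-\mathsf b(z_t+\delta Z))\cdot\nabla\log g_t(z_t+\delta Z)\big].
\]
The remainder is a commutator of the type considered in \cite{DL}. For $N$ large, the first factor in $r_\delta$ has $L^2$ norm at most $C\delta$. Moreover $|\nabla\log g_t|\le C/\delta$. Hence, with $C$ independent of $\delta$,
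\[
r_\delta^2\le C\delta^2\int\frac{|\nabla g_t|^2}{g_t}\le C\delta\|\nabla g_t\|_{L^1}\le C .
\]
It follows that $S(g_t)\le S(f_0)+Ct$, so $f_t$ has a density of finite entropy. Since $\int\nabla\eta=0$, the continuity of translations in $L^1$ then gives $\delta\|\nabla g_t\|_{L^1}\to0$. Thus $r_\delta\to0$ boundedly.

By convexity and lower semicontinuity, $S(g_t)$ and $J(g_t)$ converge from below to $S(f_t)$ and $J(f_t)$. We conclude that $S(f_t)$ is absolutely continuous, with
\begin{equation}
\tau\frac d{dt}S(f_t)=d-J(f_t).
\label{entropy}
\end{equation}

By definition,
\[
E=\big\langle U+\tfrac12|p|^2\big\rangle^\eps_t+\theta S(f_t)+\tfrac d2\,\theta\log(2\pi\theta),
\]
so $E$ is absolutely continuous. The function $S(n_t)$ is lower semicontinuous and bounded below, because the second moments are bounded. As $K=E-F_\theta(n_t)\ge0$, both $K$ and $S(n_t)$ are bounded, and $K$ is upper semicontinuous.

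It\^o's formula gives $\tau\frac d{dt}\langle U+|p|^2/2\rangle_t^\eps=d-\langle|p|^2\rangle^\eps_t$. Combining this with \eqref{entropy} and $\tau\theta'=-2\alpha$, we find
\[
\tau E'=-\theta\int\Big|\nabla_p\log f_t+\frac p\theta\Big|^2f_t-2\alpha\Big[S(n_t)+\frac K\theta\Big].
\]
By the logarithmic Sobolev inequality for $M_\theta$ \cite{Gross}, applied at fixed $q$, the first term is at most $-2K/\theta$. Since $1+\alpha=\theta$, this proves \eqref{U1}.

\section{Conditional averages and the second-order inequality}
\label{app:B}

We adapt the computation of \cite{CCT,Lu,LiLu} to the reference temperature $\theta(t)$. We now use the kernel \eqref{kernel} in $\R^d$. Let $x_t=q_t+\delta Z$, with density $\nu_t=n_t*\eta_\delta$, and introduce the conditional averages
\[
\mathsf u(x)=\eps^{-1}\EE[p_t\,|\,x_t=x],\qquad\Sigma(x)=\mathrm{Cov}(p_t\,|\,x_t=x),\qquad\mathsf g(x)=\EE[\nabla U(q_t)\,|\,x_t=x].
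\]
For fixed $\delta$, these fields are $C^1$ in $(t,x)$ and are bounded together with their first derivatives. It\^o's formula for $\eta_\delta(x-q_t)$ and $p_t\,\eta_\delta(x-q_t)$ yields
\begin{equation}
\partial_t\nu+\nabla\cdot(\nu\mathsf u)=0,\qquad\nu(\tau\mathsf a+\mathsf u)=-\nabla\cdot(\nu\Sigma)-\nu\mathsf g,\qquad\mathsf a=\partial_t\mathsf u+(\mathsf u\cdot\nabla)\mathsf u .
\label{moments}
\end{equation}
Among laws with given mean and covariance, the Gaussian has the least relative entropy with respect to $M_\theta$. Also, replacing $q_t$ by $x_t$ does not increase relative entropy. Therefore
\begin{equation}
\int\Big[\tau|\mathsf u|^2+\tr\Sigma-\theta d-\theta\log\det(\Sigma/\theta)\Big]\nu_t\le2K .
\label{gauss}
\end{equation}
The last three terms in the bracket have a nonnegative sum, so $\int|\mathsf u|^2\nu_t\le2K/\tau$. The flow $X_{t,t'}$ of $\mathsf u$ carries $\nu_t$ to $\nu_{t'}$. This gives \eqref{U2} for $\nu_t$, and then for $n_t$ as $\delta\to0$.

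Let $T$ be the optimal map from $\nu_t$ to $\sigma$. It is the gradient of a convex function, which is finite on $\R^d$ because $\nu_t>0$ \cite{Villani}. The function $\Phi_\delta(t)=\frac12W_2^2(\nu_t,\sigma)$ satisfies
\[
\Phi_\delta(t')\le\frac12\int|X_{t,t'}(x)-T(x)|^2\nu_t(x)\,dx,
\]
with equality at $t'=t$. The right side is $C^2$ in $t'$, with second derivative bounded uniformly in $t$. Thus $\Phi_\delta$ is semiconcave, and its distributional second derivative is bounded above by the pointwise one, which exists a.e. At such times,
\[
\Phi_\delta'=\int(x-T)\cdot\mathsf u\,\nu_t,\qquad\Phi_\delta''\le\int\big[|\mathsf u|^2+(x-T)\cdot\mathsf a\big]\nu_t .
\]
By \eqref{moments},
\begin{equation}
\tau\Phi_\delta''+\Phi_\delta'\le\tau\int|\mathsf u|^2\nu_t+\int(T-x)\cdot\nabla\cdot(\nu_t\Sigma)+\int(T-x)\cdot\mathsf g\,\nu_t .
\label{three}
\end{equation}

The distributional derivative of $T$ is a positive semidefinite matrix of measures. We denote by $\nabla T$ the density of its absolutely continuous part. We integrate the second term of \eqref{three} by parts with a cutoff, and discard the singular part, whose contribution is nonpositive. The cutoff can be removed because $|\nu_t\Sigma|+|\nabla(\nu_t\Sigma)|\le C\nu_t$ and $T\in L^2(\nu_t)$. The second term is therefore at most $\int[\tr\Sigma-\tr(\Sigma\nabla T)]\nu_t$.

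The inequality $y\ge1+\log y$, applied to the eigenvalues of $\Sigma\nabla T/\theta$, gives
\[
\tr(\Sigma\nabla T)\ge\theta d+\theta\log\det(\Sigma/\theta)+\theta\log\det\nabla T .
\]
The change of variables formula $\nu_t=\sigma(T)\det\nabla T$ holds a.e.\ \cite{McCann}, and gives $\int\nu_t\log\det\nabla T=S(\nu_t)-S(\sigma)$. In view of \eqref{gauss}, the first two terms of \eqref{three} add up to at most $2K+\theta[S(\sigma)-S(\nu_t)]$.

Since $Z$ is centered and independent of $q_t$, the third term of \eqref{three} equals $\EE[\nabla U(q_t)\cdot(T(x_t)-q_t)]$. By \eqref{kappa}, it is at most
\[
V(\sigma)-V(n_t)+\frac\kappa2\Big(W_2(\nu_t,\sigma)+\delta\,(\EE|Z|^2)^{1/2}\Big)^2 .
\]
As $\delta\to0$, $W_2(\nu_t,\sigma)\to W_2(n_t,\sigma)$ uniformly, and $S(\nu_t)\to S(n_t)$ boundedly. Passing to the limit in the sense of distributions, we obtain \eqref{U3}.

\begin{thebibliography}{99}

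\bibitem{Kubo} R. Kubo, The fluctuation-dissipation theorem, Rep. Prog. Phys. 29 (1966), 255.

\bibitem{ESW} D. J. Evans, D. J. Searles, S. R. Williams, On the fluctuation theorem for the dissipation function and its connection with response theory, J. Chem. Phys. 128 (2008), 014504.

\bibitem{JR} O. G. Jepps, L. Rondoni, A dynamical-systems interpretation of the dissipation function, T-mixing and their relation to thermodynamic relaxation, J. Phys. A 49 (2016), 154002.

\bibitem{CRV} M. Colangeli, L. Rondoni, P. Vozza, Dissipation functions and Brownian oscillators, arXiv:2507.18217.

\bibitem{CRV2} M. Colangeli, L. Rondoni, P. Vozza, Exact Response Theory based on Karhunen--Lo\`eve expansions for Brownian oscillators, arXiv:2611.32038.

\bibitem{Kramers} H. A. Kramers, Brownian motion in a field of force and the diffusion model of chemical reactions, Physica 7 (1940), 284.

\bibitem{CT} Y.-P. Choi, O. Tse, Quantified overdamped limit for kinetic Vlasov--Fokker--Planck equations with singular interaction forces, arXiv:2012.00422.

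\bibitem{Huang} H. Huang, Quantitative estimate of the overdamped limit for the Vlasov--Fokker--Planck systems, arXiv:2110.00883.

\bibitem{MR} P. Monmarch\'e, M. Ramil, Overdamped limit at stationarity for non-equilibrium Langevin diffusions, arXiv:2110.01238.

\bibitem{LLX} S. Liu, W. Liu, L. Xu, Long term convergence rate of Smoluchowski--Kramers approximation by Stein's method, arXiv:2602.00875.

\bibitem{XZ} L. Xie, X. Zhang, Uniform-in-time diffusion approximations for multiscale stochastic systems, arXiv:2604.00692.

\bibitem{LXYZ} Y. Li, L. Xie, L. Yang, Q. Zhang, Central limit theorem for the Smoluchowski--Kramers approximation, arXiv:2610.30835.

\bibitem{Titulaer} U. M. Titulaer, A systematic solution procedure for the Fokker--Planck equation of a Brownian particle in the high-friction case, Physica A 91 (1978), 321.

\bibitem{Brehier} C.-E. Br\'ehier, Uniform strong and weak error estimates for numerical schemes applied to multiscale SDEs in a Smoluchowski--Kramers diffusion approximation regime, arXiv:2208.00447.

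\bibitem{CCT} J. A. Carrillo, Y.-P. Choi, O. Tse, Convergence to equilibrium in Wasserstein distance for damped Euler equations with interaction forces, Commun. Math. Phys. 365 (2019), 329.

\bibitem{Lu} J. Lu, A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics, arXiv:2605.01933.

\bibitem{LiLu} B. Li, J. Lu, Space-time HWI inequalities and the Wasserstein current for kinetic equations, arXiv:2611.04831.

\bibitem{Kruzhkov} S. N. Kruzhkov, First order quasilinear equations in several independent variables, Math. USSR Sb. 10 (1970), 217.

\bibitem{NSV} R. H. Nochetto, G. Savar\'e, C. Verdi, A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations, Comm. Pure Appl. Math. 53 (2000), 525.

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

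\bibitem{JKO} R. Jordan, D. Kinderlehrer, F. Otto, The variational formulation of the Fokker--Planck equation, SIAM J. Math. Anal. 29 (1998), 1.

\bibitem{OV} F. Otto, C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, J. Funct. Anal. 173 (2000), 361.

\bibitem{Talagrand} M. Talagrand, Transportation cost for Gaussian and other product measures, Geom. Funct. Anal. 6 (1996), 587.

\bibitem{Eberle} A. Eberle, Reflection couplings and contraction rates for diffusions, Probab. Theory Relat. Fields 166 (2016), 851.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511.

\bibitem{Gross} L. Gross, Logarithmic Sobolev inequalities, Amer. J. Math. 97 (1975), 1061.

\bibitem{Villani} C. Villani, \emph{Topics in Optimal Transportation}, American Mathematical Society, 2003.

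\bibitem{McCann} R. J. McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997), 153.

\end{thebibliography}

\end{document}
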